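\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ovl}{\overline}
\newcommand{\Gad}{G_{\rm ad}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
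\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}

\title[Semisimplification and inseparable extensions]{Semisimplification for Lie subalgebras and inseparable field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected reductive group $G$ over a field $k$, Bate, B\"ohm, Martin, R\"ohrle and Voggesberger proved that the $k$-semisimplifications of a subalgebra of $\Lie(G)$ are all conjugate. We strengthen this Jordan--H\"older theorem to a Brauer--Nesbitt theorem, and find the exact range of characteristics $p$ in which this is possible. If $k$ is separably closed and imperfect, then the invariants of a generating tuple always determine its $k$-semisimplification up to $G(k)$-conjugacy if and only if $p$ is pretty good for $G$ and, when $p=5$, $G$ has no factor of type $E_7$. This follows from a theorem over arbitrary fields, which recovers the $k$-semisimplification from the semisimplification over the perfect closure of $k$.
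\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ with perfect closure $K$, and let $\g$ be the Lie algebra of a connected reductive $k$-group $G$. A \emph{$k$-semisimplification} of a subalgebra of $\g$, or of a tuple $\x\in\g(k)^m$ generating it, is a limit along a $k$-cocharacter which is $G$-completely reducible over $k$. The main theorem of Bate, B\"ohm, Martin, R\"ohrle and Voggesberger \cite[Thm.~5.8]{BBMRV} says that it is unique up to $G(k)$-conjugacy. For $\GL_n$ this is the Jordan--H\"older Theorem. In that case the Brauer--Nesbitt Theorem says more: two \emph{different} modules have the same semisimplification as soon as they have the same characteristic polynomials. This holds even over an imperfect field, where a simple module need not remain semisimple over $\ovl k$. Our aim is to find out when the stronger statement holds for $G$.

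Call $p$ \emph{admissible} if it is good for $G$, does not divide the order of the fundamental group of $[G,G]$, and is not $5$ if $G$ has a factor of type $E_7$. Suppose that $p$ is admissible; for $p=2,3$ we also exclude certain outer forms (Definition~\ref{def:adm}). We prove that the $k$-semisimplifications of two tuples $\x,\y\in\g(k)^m$ are $\Gad(k)$-conjugate whenever their $K$-semisimplifications are $\Gad(K)$-conjugate (Theorem~\ref{thm:main}). The adjoint group $\Gad$ can be replaced by $G$ if $G(k)\to\Gad(k)$ is onto, or if $p$ does not divide the order of the Weyl group. For these groups, the case $\x=\y$ is the uniqueness theorem of \cite{BBMRV}, which we use in the proof. If $k$ is separably closed and $Z(G)$ is smooth, it follows that all $k$-points in a fibre of $\g^m\to\g^m/\!\!/G$ have the same $k$-semisimplification up to $G(k)$-conjugacy (Corollary~\ref{cor:BN}).

The condition on $p$ cannot be weakened. For every imperfect field $k$ and every split $G$ for which $p$ is not admissible, the theorem is false (Theorem~\ref{thm:sharp}). In particular, $E_7$ in characteristic $5$ is the only exception among split simple groups in very good characteristic. Examples~\ref{ex:spin} and~\ref{ex:wild} show that the passage to $\Gad$ and the exclusion of outer forms are also needed in general.

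The difficulty is that a tuple which is completely reducible over $k$ can have a non-closed orbit. In Section~\ref{sec:der} we apply a derivation to an optimal degeneration of such a tuple, and find that $G$ must have a Levi subgroup with a factor of type $A_{rp-1}$. Closed orbits are treated in Section~\ref{sec:tors}, where we show that Frobenius acts periodically on certain Galois cohomology sets. Classical groups are treated in Section~\ref{sec:class}. This leaves $E_6$ for $p=5$ and $E_7$, $E_8$ for $p=7$, which occupy Section~\ref{sec:exc}.

Over an algebraically closed field, the fact that invariants determine the semisimplification goes back to Richardson \cite{Ri88} and McNinch \cite{Mc}; its group analogue underlies Lafforgue's pseudocharacters \cite[\S11]{La}. Over other fields, the uniqueness theorems in \cite{BBMRV} and, for subgroups, in \cite{BMR20} rest on the rational Hilbert--Mumford Theorem \cite{BHMR}, which only compares degenerations of one point along $k$-cocharacters. Section~\ref{sec:der} adapts Kempf's theory \cite{Ke} and the ideas of Ramanan and Ramanathan \cite{RR} on leading terms and on rationality for separable actions. The new feature is that the closed orbit itself need not be defined over $k$. Section~\ref{sec:tors} concerns the purely inseparable case of a question of Serre \cite[\S2.4]{Se}, and starts from the usual reduction to the normaliser of a torus (cf.\ \cite{CGR}). Section~\ref{sec:class} uses Scharlau's transfer in the manner of Bayer-Fluckiger and Lenstra \cite{BL}. The primes $5$ and $7$ in type $E_7$ also give the exotic semidirect products of Premet and Stewart \cite{PS}, although we do not use these.

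\section{Preliminaries}

\subsection{Basic notation}
We write $k_s$ and $K$ for the separable closure and the perfect closure of $k$ in $\ovl k$. Algebraic groups are smooth unless we say otherwise, and varieties are identified with their $\ovl k$-points. Throughout, $G$ is a connected reductive $k$-group, with root system $\Phi$ and Weyl group $W$ over $\ovl k$. We write $Y(G)$ for its set of cocharacters and $Y_k(G)$ for those defined over $k$. A cocharacter $\lambda$ determines a parabolic subgroup $P_\lambda$, with Lie algebra $\fp_\lambda$ and Levi subgroup $L_\lambda$. For $\x\in\fp_\lambda^m$ we put $c_\lambda(\x)=\lim_{a\to0}\lambda(a)\cdot\x$. We use the same notation for rational multiples of cocharacters. Brackets $[b,\x]$ with $b\in\g$ are taken entry by entry. Recall that the stabiliser of a point with closed orbit is reductive \cite{Ri77}.

\subsection{Semisimplification of tuples}
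\begin{defn}
A tuple $\x\in\g(k)^m$ is \emph{$G$-completely reducible} ($G$-cr) \emph{over $k$} if every parabolic $k$-subgroup $P$ with $\x\in\Lie(P)^m$ has a Levi $k$-subgroup $L$ with $\x\in\Lie(L)^m$. A \emph{$k$-semisimplification} of $\x$ is a limit $c_\lambda(\x)$, with $\lambda\in Y_k(G)$, which is $G$-cr over $k$.
\end{defn}

If $\x$ generates the subalgebra $\mathfrak h$, then the $k$-semisimplifications of $\x$ generate the $k$-semisimplifications of $\mathfrak h$ in the sense of \cite{BBMRV}. We quote the following from \cite[Thm.~3.11, Prop.~3.12, Thm.~5.8]{BBMRV} and \cite[Thm.~1.3]{BHMR}.

\begin{thm}\label{thm:known}
Let $\x\in\g(k)^m$.
\begin{itemize}
\item[(i)] $\x$ is $G$-cr over $k$ if and only if each limit $c_\lambda(\x)$ with $\lambda\in Y_k(G)$ is $G(k)$-conjugate to $\x$. Each such limit is then $R_u(P_\lambda)(k)$-conjugate to $\x$.
\item[(ii)] $\x$ has a $k$-semisimplification. The $k$-semisimplifications of $\x$ and of all its limits along $k$-cocharacters lie in one $G(k)$-orbit.
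\item[(iii)] $\x$ is $G$-cr over $k$ if and only if it is $G$-cr over $k_s$. For perfect $k$, this holds if and only if $G\cdot\x$ is closed.
\end{itemize}
\end{thm}

\begin{defn}\label{def:adm}
We say that $p$ is \emph{admissible} for $G$ if
\begin{itemize}
\item[(a)] $p$ is good for $G$;
\item[(b)] the simply connected covering $\widetilde G\to[G,G]$ is separable;
\item[(c)] $p\ne5$, or $\Phi$ has no component of type $E_7$.
\end{itemize}
Write $\Gad=\prod R_{k_i/k}(G_i)$ with each $G_i$ absolutely simple. We call $G$ \emph{wild} if $p=2$ and some $G_i$ has type ${}^2\!A_n$, or $p=3$ and some $G_i$ has type ${}^3\!D_4$ or ${}^6\!D_4$.
\end{defn}

Conditions (a) and (b), together with smoothness of $Z(G)$, say that $p$ is \emph{pretty good} for $G$. Recall that $p$ is \emph{very good} if it is good and $\Phi$ has no component of type $A_{rp-1}$. If $p\nmid|W|$ then $p$ is very good and admissible, and $G$ is not wild.

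\subsection{Smoothness of stabilisers}
Suppose $p$ is very good for $G$. Then the centralisers of subgroups of $G$ and of subalgebras of $\g$ are smooth \cite[Thm.~1.2]{BMRT10}. Hence two $G$-conjugate tuples in $G$ or $\g$ which are defined over a separably closed field are conjugate over that field.

Suppose also that $G$ is simple. After a separable isogeny, $G$ has a faithful module $V$ whose trace form $\kappa$ is nondegenerate on $\g$ \cite[I.5.3]{SS}. Thus $\gl(V)=\g\oplus\g^\perp$. We need a variant of Richardson's tangent space argument \cite{Ri67}.

\begin{lem}\label{lem:smooth}
With these assumptions, let $\z\in\g^m$, $C=C_G(\z)^0$ and $e\in\g^m/[\g,\z]$. Then every element of $\Lie(C)$ which kills $e$ lies in the Lie algebra of the reduced stabiliser $C_e$.
\end{lem}

\begin{proof}
Lift $e$ to $\mathbf e\in\g^m$ and put $\zeta=\z+\epsilon\mathbf e$, where $\epsilon^2=0$. Regard $G[\epsilon]=G(\ovl k[\epsilon])$ as an algebraic subgroup of $\GL(V)[\epsilon]$. The stabiliser of $\zeta$ in the latter is the unit group of an algebra, so it is smooth. Hence the tangent space to $G[\epsilon]\cdot\zeta$ at $\zeta$ lies in
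$$[\gl(V)[\epsilon],\zeta]\cap\g[\epsilon]^m=[\g[\epsilon],\zeta].$$
So the stabiliser of $\zeta$ in $G[\epsilon]$ is smooth. If $c\in\Lie(C)$ kills $e$, then some $c+\epsilon c'$ commutes with $\zeta$, and so is tangent to this stabiliser. Now project to $G$.
\end{proof}

\subsection{Three Levi subgroups}\label{ss:levi}
Call $(G,p)$ \emph{special} if $G$ is absolutely simple and its type and $p$ are $(E_6,5)$, $(E_7,7)$ or $(E_8,7)$. Let $(G,p)$ be special and $k=k_s$. Every Levi subgroup with a simple factor $J$ of type $A_{p-1}$ lies in a unique Levi subgroup $M=JZB$ of type $A_4A_1$, $A_6$ or $A_6A_1$, respectively. Here $Z=Z(M)^0$ has dimension one and $J=\SL(V)$ with $\dim V=p$. Further, $B=\SL(U)$ with $\dim U=2$, except that $B=1$ for $E_7$.

As $Z(M)$ is smooth, $Z$ contains the centre $\mu_p$ of $J$. So the inclusion of $J$ extends to a separable isogeny $\GL(V)\to JZ$. We identify $\Lie(JZ)$ with $\gl(V)$ and $\fz=\Lie(Z)$ with the scalars, and put $\fb=\Lie(B)$. By \cite{ABS}, $\g$ is the direct sum of $\gl(V)$, $\fb$, and the following modules and their duals, up to twists by powers of the determinant:
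\begin{equation}\label{eq:dec}
\begin{array}{ll}
E_6:&\Lambda^2V\otimes U,\quad \Lambda^4V;\\
E_7:&\Lambda^3V,\quad\Lambda^6V;\\
E_8:&\Lambda^2V\otimes U,\quad\Lambda^4V,\quad\Lambda^6V\otimes U,\quad V.
\end{array}
\end{equation}
We regard the dual of $\Lambda^rV$ as a twist of $\Lambda^{p-r}V$. A scalar $t\in\fz$ acts as $rt$ on each summand involving $\Lambda^rV$.

\section{Cocharacter-closed orbits and derivations}\label{sec:der}

In this section $k=k_s$, $G$ is simple, and $p$ is odd and very good for $G$. Fix $\x\in\g(k)^m$ whose orbit is not closed, and let $\OO$ be the closed orbit in its closure.

Given $\lambda\in Y(G)$, write $\g_j$ for its weight spaces and $\x_j$ for the component of $\x$ in $\g_j^m$. The filtration $\g_{\ge j}$ is unchanged if we conjugate $\lambda$ by $R_u(P_\lambda)$. If $\z=c_\lambda(\x)$ exists and lies in $\OO$, let $n(\lambda)$ be the least $n>0$ with $\x_n\ne0$, so that $\x=\z+\x_n+\x_{n+1}+\cdots$. Suppose $\lambda$ is defined over $k'\supseteq k$ and $b\in\g_n(k')$. Taking a product of root elements, we find $v\in R_u(P_\lambda)(k')$ with
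\begin{equation}\label{eq:move}
v\cdot\x\equiv\z+\x_n+[b,\z]\pmod{\g_{\ge n+1}^m}.
\end{equation}

\begin{lem}\label{lem:opt}
There is $\lambda\in Y(G)$ such that $\z=c_\lambda(\x)$ lies in $\OO$ and, with $n=n(\lambda)$:
\begin{itemize}
\item[(i)] $\lambda$ is defined over the field of definition $k'/k$ of $P_\lambda$;
\item[(ii)] if $j<0$ and $0\ne c\in\g_j$ commutes with $\z$, then $[c,\x_n]\notin[\g,\z]$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a $G$-invariant norm on $Y(G)$ as in \cite{Ke}. We first check that $n(\lambda)/\|\lambda\|$ attains a maximum. Conjugate the pair $(\lambda,\x)$ so that $\lambda$ lies in a fixed maximal torus. The weights of the tuple then split into a set $\Xi_0$ on which $\lambda$ vanishes and a set $\Xi_+$ on which it is positive. Only finitely many pairs $(\Xi_0,\Xi_+)$ occur. For each of them, the polyhedron $\{\mu\mid\mu(\Xi_0)=0,\ \mu(\Xi_+)\ge1\}$ has a rational point of least norm, and this point gives the same limit as $\lambda$. So a maximiser $\lambda$ exists. Put $P=P_\lambda$.

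(i) Some $R_u(P)$-conjugate $\lambda'$ of $\lambda$ is defined over $k'$, since $P$ has a split maximal $k'$-torus. Choose $\lambda'$ with $j=n(\lambda')\le n$ maximal, put $\z'=c_{\lambda'}(\x)$, and grade $\g$ by $\lambda'$. Suppose $j<n$. Since $\x\equiv\z$ modulo $\g_{\ge n}^m$, we have $\lambda'(a)\cdot\z=\z'+a^j\x_j+\cdots$. This curve lies in $\OO$, so $\x_j\in T_{\z'}\OO=[\g,\z']$ by smoothness of centralisers. Then \eqref{eq:move} allows us to increase $j$, a contradiction. So $j=n$, and we replace $\lambda$ by $\lambda'$.

(ii) Let $C=C_G(\z)^0$, and let $e$ be the image of $\x_n$ in the $C$-module $\g^m/[\g,\z]$. By \eqref{eq:move} and maximality, $e\ne0$. It is unstable, because $\lambda\in Y(C)$. Its optimal parabolic subgroup in $C$ \cite[Thm.~3.4, Cor.~3.5]{Ke} contains the stabiliser of the line through $e$, and hence the image of $\lambda$. So there is an optimal cocharacter $\mu$ for $e$ lying with $\lambda$ in a maximal torus $S$ of $C$. Scale $\mu$ so that its least weight on $e$ is $n$. Then $\|\mu\|\le\|\lambda\|$.

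By \eqref{eq:move} we may conjugate $\x$ so that $\x_n$ and $e$ have the same $S$-weights. For small rational $\delta>0$, the cocharacter $(1-\delta)\lambda+\delta\mu$ fixes $\z$, and all its weights on $\x-\z$ are at least $n$. If $\mu\ne\lambda$, its norm is less than $\|\lambda\|$, contrary to maximality. So $\mu=\lambda$ and $C_e\subseteq P_\lambda$. Now (ii) follows from Lemma~\ref{lem:smooth}.
\end{proof}

\begin{prop}\label{prop:key}
Suppose in addition that $\x$ is $G$-cr over $k$, and keep the notation of Lemma~\ref{lem:opt}. There is a nonzero $k$-derivation $D$ of $k'$, acting on $\g(k')=\g(k)\otimes k'$, such that:
\begin{itemize}
\item[(i)] $D(\g_{\ge i}(k'))\subseteq\g_{\ge i-n}$ for all $i$;
\item[(ii)] $\OO$ has no point over the field $k_1=\ker(D\colon k'\to k')$;
\item[(iii)] $C=C_G(\z)^0$ is an irreducible subgroup of a Levi subgroup with a simple factor of type $A_{rp-1}$ for some $r\ge1$. In particular, $p$ divides $|W|$.
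\end{itemize}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:known}(i), $\lambda$ is not defined over $k$. So $k'/k$ is a nontrivial finite purely inseparable extension, and has a nonzero derivation $D$. For $h\in G(k')$, the map $a\mapsto a+\epsilon Da$ sends $h$ to $(1+\epsilon d_h)h$ for some $d_h\in\g(k')$, and
\begin{equation}\label{eq:leib}
D(h\cdot\xi)=[d_h,h\cdot\xi]+h\cdot D\xi\qquad(\xi\in\g(k')).
\end{equation}
Write $\lambda=g\cdot\lambda_0$ with $\lambda_0\in Y_k(G)$ and $g\in G(k')$, and put $d=d_g$. The coordinates of the point $gP_{\lambda_0}$ of $G/P_{\lambda_0}$ generate $k'$, so $D$ does not kill them all. Hence $d\notin\fp_\lambda$. Let $d_{-j}$, with $j>0$, be the lowest component of $d$.

The operator $D_0=D-\ad d=\Ad(g)D\Ad(g)^{-1}$ preserves the grading. As $D\x=0$, we have $D_0\x=-[d,\x]$. In degrees $-j$ and $n-j$ this reads
$$[d_{-j},\z]=0,\qquad[d_{-j},\x_n]+[d_{n-j},\z]=-D_0\x_{n-j}.$$
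If $j\ne n$ then $\x_{n-j}=0$, contradicting Lemma~\ref{lem:opt}(ii). So $j=n$, which proves (i). With $\fc=\Lie(C)$, the same equations and lemma give
\begin{equation}\label{eq:Dz}
D\z\in[\fc,\g]^m+[\g,\z],\qquad D\z\notin[\g,\z].
\end{equation}
If $\z_0\in\OO$ were a $k_1$-point, then $\z=h\cdot\z_0$ with $h\in G(k')$, and $D\z=[d_h,\z]$. This proves (ii).

For (iii), put $A=C_G(C)^0$ and $\fa=\Lie(A)=\g^C$, so that $\z\in\fa^m$. First, $C$ is $G$-cr. Otherwise there is a parabolic subgroup $Q\supseteq N_G(C)$ no Levi subgroup of which contains $C$ \cite[Thm.~5.16]{BMRT13}. Then $\z\in\Lie(Q)^m$. As $\z$ has closed orbit, $Q=P_\mu$ for some $\mu\in Y(C)$. Since $C$ is reductive and lies in $P_\mu$, it lies in $L_\mu$, a contradiction. It follows from \cite[Cor.~3.5, Prop.~3.12]{BMR05} that $A$ is reductive and that $C$ is irreducible in $L=C_G(S)$, where $S$ is a maximal torus of $A$. Note that $S=Z(L)^0$.

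Next we show that
\begin{equation}\label{eq:rigid}
D\z\in\fa^m+[\g,\z].
\end{equation}
The group $C$ is split over $k'$, so it has finite subgroups $\Gamma=C(\FF_q)\subseteq G(k')$ whose union is dense. For suitable $q$, the groups $\Gamma$ and $C$ span the same algebra of operators on a faithful $G$-module containing $\g$. Then $\g^\Gamma=\fa$. Moreover, $\Gamma$ lies in the same parabolic and Levi subgroups as $C$, so it is $G$-cr. There are only finitely many closed $G$-orbits in ${\rm Hom}(\Gamma,G)$ \cite[Thm.~1.2]{Ma}, and so each has a point over $\ovl\FF_p\subseteq k$. By smoothness of centralisers, $h^{-1}\Gamma h\subseteq G(k)$ for some $h\in G(k')$. Then $h^{-1}\cdot\fa$ is defined over $k$, and \eqref{eq:rigid} follows from \eqref{eq:leib}.

Suppose $\kappa$ is nondegenerate on $\fa$. Then $\g=\fa\oplus\fa^\perp$, the subspace $[\g,\z]$ decomposes accordingly, and $[\fc,\g]\subseteq\fa^\perp$. So \eqref{eq:Dz} and \eqref{eq:rigid} are incompatible. Therefore the $A$-stable ideal $\fa\cap\fa^\perp$ of $\fa$ is nonzero. It meets $\Lie(S)$ nontrivially, because opposite root vectors of $A$ do not commute when $p$ is odd. Thus $\kappa$ is degenerate on $\Lie(S)$.

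Now $\Lie(S)$ is orthogonal to the nonzero weight spaces of $S$ and to $[\mathfrak l,\mathfrak l]$, where $\mathfrak l=\Lie(L)$. Hence $\mathfrak l\ne\Lie(S)+[\mathfrak l,\mathfrak l]$. So $p$ is good but not very good for $L$, which proves (iii).
\end{proof}

\section{Torsors and closed orbits}\label{sec:tors}

Now let $k$ be arbitrary. For a torus $T$, put $Y_p(T)=Y(T)\otimes\ZZ_p$. A $\ZZ_p$-lattice for a finite group is \emph{invertible} if it is a direct summand of a permutation lattice. This can be tested on a Sylow $p$-subgroup. It is preserved by pulling back along homomorphisms, by induction, and by taking the fixed points of a normal subgroup.

\begin{lem}\label{lem:frob}
Let $H$ be an $\FF_p$-group such that $H^0$ is reductive, with a split maximal torus $T$. Suppose that $N_H(T)/T$ is constant and that $Y_p(T)$ is invertible for it. Then $H^1(k,H)\to H^1(K,H)$ is injective.
\end{lem}

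\begin{proof}
Let $F$ be the Frobenius endomorphism of $H$. Two classes which agree over $K$ have the same image under $F^r$ for all large $r$. So it suffices to show that each class is fixed by a positive power of $F$.

Every twist of $H$ has a maximal $k$-torus, so the class is represented by a cocycle $(n_\sigma)$ in $N_H(T)(k_s)$. Then $F(n_\sigma)=t_\sigma n_\sigma$, where $(t_\sigma)$ is a cocycle in the twisted torus $T'={}_nT$. Hence
$$F^r(n_\sigma)=t_\sigma^{1+p+\dots+p^{r-1}}n_\sigma.$$
Let $l$ be the splitting field of $T'$. The $p$-primary part of $H^1(k,T')$ is $H^1(l/k,Y_p(T)\otimes_\ZZ l^\times)$, which vanishes by Shapiro's Lemma and Hilbert 90. So $H^1(k,T')$ is killed by an integer prime to $p$. This integer divides $1+p+\dots+p^{r-1}$ for some $r\ge1$, and then $F^r$ fixes the class.
\end{proof}

\begin{lem}\label{lem:tors}
Let $R$ be a connected reductive $k$-group for which $p$ is very good, with maximal $k$-torus $T$. Let $C$ be a $k$-group such that $C^0$ is a reductive subgroup of $R$ normalised by $T$, and put $S=T\cap C^0$. Consider the finite group of automorphisms of $Y(T)$ generated by the Galois action and the Weyl group $W_C$ of $C^0$. Suppose that, for this group, $Y_p(T)$ is invertible and $Y_p(S)$ is a direct summand. Then every $C$-torsor over $k$ with a $K$-point has a $k$-point.
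\end{lem}

\begin{proof}
The geometric component containing the $K$-point is defined over $k$, so we may assume that $C$ is connected. Let $(R_0,T_0,C_0)$ be the split form of $(R,T,C)$ over $\FF_p$, and let $\Gamma$ be the image of the Galois group in $\Aut Y(T)$. The automorphisms of $(R_0,T_0)$ inducing elements of $\Gamma$ form an extension $N$ of $\Gamma$ by $T_{\rm ad}=T_0/Z(R_0)$. It stabilises $C_0$, and $C$ is the twist of $C_0$ by a cocycle $n$ in $N$.

Put $H=C_0\rtimes N$. The lattice of its maximal torus is $Y_p(S)\oplus Y_p(T_{\rm ad})$, and its Weyl group is $W_C\rtimes\Gamma$. As $p$ is very good for $R$, we may view $Y_p(T_{\rm ad})$ as a summand of $Y_p(T)$. An element $w\in W_C$ acts by $(a,b)\mapsto(w(a+b)-b,b)$. Choose an equivariant projection $\pi\colon Y_p(T)\to Y_p(S)$. In the coordinates $(a+\pi b,b)$, the group $W_C$ acts naturally on the first summand and trivially on the second. So Lemma~\ref{lem:frob} applies to $H$.

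The group $H$ acts on the variety $C_0$ by translations and automorphisms. Our torsor is the twist of $C_0$ by a cocycle of the form $(c,n)$. This is cohomologous to $(1,n)$ over $K$, hence over $k$. The twist by $(1,n)$ has a $k$-point.
\end{proof}

\begin{prop}\label{prop:closed}
Let $G$ be semisimple, and suppose that $p\nmid|W|$ or that $(G,p)$ is special. Let $\x\in\g(k)^m$ have closed orbit. Then every $C_G(\x)$-torsor with a $K$-point has a $k$-point. In particular, every $k$-point of $G(K)\cdot\x$ lies in $G(k)\cdot\x$.
\end{prop}

\begin{proof}
Let $C=C_G(\x)^0$. Choose maximal $k$-tori $S\subseteq T$ of $C$ and $G$, and put $L=C_G(S)$. Then $S=Z(L)^0$, so $Y(S)=Y(T)^{W_L}$. Since its orbit is closed and $S$ is maximal, $\x$ lies in no proper parabolic subalgebra of $\Lie(L)$.

The lattice $Y_p(T)=\ZZ_p\Phi^\vee$ is invertible for $\Aut\Phi$. Indeed, if $p\nmid|W|$ then the automorphism group of each component of $\Phi$ has order prime to $p$, and $Y_p(T)$ is a sum of lattices induced from those of the components. In the special case, a Sylow $p$-subgroup is generated by a Coxeter element of the group $J$ of \S\ref{ss:levi}. It permutes a basis of $Y_p(T)$, since $\GL(V)\times B\to M$ is a separable isogeny.

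The Galois group and $W_C$ act on $Y(S)$ through the normaliser of $W_L$ in $\Aut\Phi$. So $Y_p(S)$ is invertible. If $p$ is very good for $C$, we apply Lemma~\ref{lem:tors} with $R=C$.

Otherwise $p$ divides $|W_C|$, so $(G,p)$ is special, and an element of order $p$ in $N_W(W_L)$ acts nontrivially on $Y(S)$. It is a Coxeter element of a Levi subsystem of type $A_{p-1}$. The span of the coroots of this subsystem is irreducible over $\mathbb Q$ for that element, so it lies in $Y(S)\otimes\mathbb Q$. Hence the roots of $L$ are orthogonal to the subsystem, and $L$ has semisimple rank at most $1$. Therefore $Y_p(S)$ is a direct summand of $Y_p(T)$. Also the subalgebra generated by $\x$ contains $\Lie([L,L])$, so it is $T$-stable, and $T$ normalises $C$. Now apply Lemma~\ref{lem:tors} with $R=G$.
\end{proof}

\section{Classical groups}\label{sec:class}

\begin{prop}\label{prop:class}
Let $G$ be the unit group of a central simple algebra $\mathcal B$. Alternatively, let $p$ be odd and let $G$ be the identity component of the isometry group of a simple algebra $\mathcal B$ with an orthogonal, symplectic or unitary involution. Let $\x,\y\in\g(k)^m$ be $G$-cr over $k$, with $\Gad(K)$-conjugate $K$-semisimplifications $\z_x,\z_y$. Then $\x$ and $\y$ are $\Gad(k)$-conjugate.
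\end{prop}

\begin{proof}
Write $\mathcal B={\rm End}_\Delta(V)$ with $\Delta$ a division algebra. The involution, if there is one, is adjoint to an $\varepsilon$-hermitian form $h$. By a module we mean a finite-dimensional $\Delta$-space with $m$ endomorphisms, so that $\x$ gives a module $V_\x$. In a hermitian module, the endomorphisms are skew for a nondegenerate $\varepsilon$-hermitian form.

The module $V_\x$ is semisimple, because every simple submodule $V_1$ is a direct summand. This is clear if there is a form and it is nondegenerate on $V_1$. Otherwise there is no form, or $V_1$ is totally isotropic. Then $V_1$ is the top weight space of some $\lambda\in Y_k(G)$ with $\x\in\fp_\lambda^m$, and an $R_u(P_\lambda)(k)$-conjugate of $\lambda$ fixes $\x$.

All our data are defined over a finite subextension $K_1$ of $K/k$. On the Grothendieck group of modules, extension of scalars to $K_1$ followed by restriction is multiplication by $[K_1:k]$. Hence $V_\x\cong V_\y$. This finishes the case without an involution.

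Now let $g$ be a similitude over $K$, proper in type $D$, with $g\cdot\z_x=\z_y$ (see \cite[\S23]{KMRT}). Since $K^\times=k^\times K^{\times2}$, we may assume that its multiplier $c$ lies in $k$. We use the Witt group of hermitian modules \cite[\S6]{QSS}. There $V$ has the same class as $V_1^\perp/V_1$ for each totally isotropic submodule $V_1$, and each class has a unique anisotropic representative. So $(V_\x,ch)$ and $(V_\y,h)$ have the same class over $K_1$, if $K_1$ is large enough.

Extension of scalars to $K_1$ is injective on Witt groups. To see this, it suffices to treat an extension $k(\theta)$ of degree $p$. Take the linear form $k(\theta)\to k$ which sends $1$ to $1$ and kills $\theta,\dots,\theta^{p-1}$. The transfer of $\langle1\rangle$ is Witt equivalent to $\langle1\rangle$, so transfer is a left inverse to extension.

Thus $(V_\x,ch)$ and $(V_\y,h)$ have isometric anisotropic parts. Being semisimple, each is the orthogonal sum of its anisotropic part and hyperbolic modules $S\oplus S^*$ with $S$ simple. Since $V_\x\cong V_\y$, they are isometric. This gives a similitude $g_1$ over $k$, with multiplier $c$, such that $g_1\cdot\x=\y$.

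We are done unless $G$ has type $D$ and $g_1$ is improper. In that case, Theorem~\ref{thm:known}(ii) gives $g_2\in G(K)$ with $g_2\cdot\z_y=g_1\cdot\z_x$. Then $g_1^{-1}g_2g$ is an improper isometry fixing $\z_x$. The projection onto its generalised $(-1)$-eigenspace has odd reduced rank. Since the index of $\mathcal B$ is a power of $2$ and $p$ is odd, $\mathcal B$ is split, and $V$ is a quadratic space. This eigenspace is nondegenerate, so $V_{\z_x}$ has a self-dual composition factor of odd dimension. On restricting scalars from $K_1$ to $k$, this factor becomes isotypic. So $V_\x$ has a self-dual simple summand $S$ of odd dimension.

If every copy of $S$ in $V_\x$ were totally isotropic, then $h(i(\cdot),j(\cdot))$ would be alternating for all homomorphisms $i,j\colon S\to V_\x$. For some $i,j$ it is nonzero, hence nondegenerate, which is impossible in odd dimension. So some copy of $S$ is nondegenerate. The isometry equal to $-1$ on it and to $1$ on its orthogonal complement is improper and fixes $\x$. Composing $g_1$ with it completes the proof.
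\end{proof}

\section{Exceptional groups}\label{sec:exc}

In this section $(G,p)$ is special, and we use the notation of \S\ref{ss:levi}. Until Proposition~\ref{prop:exc} we assume $k=k_s$.

For $p=7$, the group $\GL(V)$ has an open orbit on $\Lambda^3V$, with stabiliser $X\times\mu_3$, where $X$ is an irreducible subgroup of $J$ of type $G_2$ \cite{CH}. This orbit is affine, so its complement is a hypersurface, namely the nullcone for $J$. The same holds for $\Lambda^4V$. The stabiliser of a nonzero unstable vector lies in a proper parabolic subgroup \cite{Ke}. So an irreducible subgroup of $J$ fixes at most a line pointwise in each of these modules, and that line meets the open orbit. Let $\ell_3$ and $\ell_4$ be the lines fixed by $X$. The stabiliser in $\GL(V)$ of either line is the product of $X$ and the scalars.

Put $A=C_G(XB)^0$ if $p=7$, and $A=Z$ if $p=5$. Let $\fa=\Lie(A)$.

\begin{lem}\label{lem:fix}
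If $p=7$, then $A$ has type $A_1$ and $\fa=\fz\oplus\ell_3\oplus\ell_4$. For either $p$, let $C$ be a connected irreducible subgroup of a Levi subgroup with simple factor $J$. Then $\g^C\subseteq\fa\oplus\fb$, for a suitable choice of $X$ if $p=7$.
\end{lem}

\begin{proof}
As $\dim V$ is prime, some simple factor $C_1$ of $C$ is irreducible on $V$. Its fixed points in $\gl(V)$ are the scalars. It has no nonzero fixed points in $V$, $\Lambda^2V$ or their duals, since $\dim V$ is odd.

Nor does it have any in the summands of \eqref{eq:dec} involving $U$, or their duals. This is clear if $C_1$ is trivial on $U$. Otherwise $C_1$ has type $A_1$, and the central involution of its simply connected cover acts as $1$ on $V$ and as $-1$ on $U$.

This leaves $\Lambda^3V$ and $\Lambda^4V$ for $p=7$, which were discussed above. Hence $\g^C\subseteq\fz\oplus\fb$ or $\g^C\subseteq\fz\oplus\ell_3\oplus\ell_4\oplus\fb$. Applied to $XB$, the same computation gives the formula for $\fa$. The group $XB$ is $M$-irreducible, so $A$ is reductive \cite[Prop.~3.12]{BMR05}. It is non-abelian of dimension $3$, so it has type $A_1$.
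\end{proof}

Suppose $M$ is defined over $k$, and that $u\in\gl(V)(k)$ has a single eigenvalue $t\notin k$. Then $k[u]\cong k(t)$ is a field of degree $p$, and $u-t$ is regular nilpotent. Call $\rho\in Y(J)$ \emph{adapted} to $u$ if its weights on $V$ are $p-1,p-3,\dots,1-p$ and $u-t$ raises them. Adapted cocharacters exist over $k(t)$, and they are all conjugate under $R_u(P_\rho)\cap J$.

\begin{lem}\label{lem:rat}
Let $\rho$ be adapted to $u$, and let $0<r<p$.
\begin{itemize}
\item[(i)] A nonzero $k$-point of $\Lambda^rV$ has a nonzero component of $\rho$-weight at most $r(p-r)-2(p-1)\le0$.
\item[(ii)] Let $\ell\subseteq U$ be a line which is not defined over $k$. The image in $\Lambda^rV\otimes(U/\ell)$ of a nonzero $k$-point of $\Lambda^rV\otimes U$ has a nonzero component of $\rho$-weight at most $r(p-r)-2(p-2)$.
\item[(iii)] $\g(k)\cap\fp_\rho=k[u]\oplus Q_3\oplus Q_4\oplus\fb(k)$, where $Q_r\subseteq\Lambda^rV$ if $p=7$ and $Q_r=0$ if $p=5$. The map $c_\rho$ is injective on this space. Each $Q_r$ has dimension $0$ or $p$ over $k$, and $c_\rho(Q_r)$ lies in a line.
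\end{itemize}
\end{lem}

\begin{proof}
The operator $u_r$ induced by $u$ on $\Lambda^rV$ satisfies $u_r^p=(rt)^p$, so $k[u_r]$ is a field of degree $p$. Put $N=u_r-rt$. Then $N^{p-1}$ kills no nonzero $k$-point. Since $N$ raises weights by at least $2$ and the highest weight is $r(p-r)$, we get (i).

In (ii), the image is $\xi_1+\beta\xi_2$, where $\beta\notin k$ and the $\xi_i$ are $k$-points, not both zero. It suffices to show that $N^{p-2}$ does not kill it. This is clear if $\xi_2=0$, or if $\xi_1,\xi_2$ are independent over $k[u_r]$. Otherwise $\xi_1=f(u_r)\xi_2$ for a polynomial $f$ over $k$ of degree less than $p$. Either $f$ is constant or $f'(rt)\ne0$. So $f+\beta$ has at most a simple zero at $rt$, as required.

For (iii), the bound in (i) is negative unless $p=7$ and $r\in\{3,4\}$. In that case $c_\rho$ is injective on $Q_r$ by (i). Also $N^{p-1}$ embeds $Q_r$ in the $k(t)$-points of the highest weight line. So $Q_r=k[u_r]\xi$ for some $\xi$, and $c_\rho(Q_r)=k(t)c_\rho(\xi)$. Finally, an element of $\gl(V)(k)\cap\fp_\rho$ acts on the eigenline of $u$ by a scalar in $k(t)$. This scalar determines the element, since the eigenline lies in no proper $k$-subspace. So $\gl(V)(k)\cap\fp_\rho=k[u]$, and $c_\rho(f(u))=f(t)$.
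\end{proof}

Recall that centralisers of semisimple elements of $\g$ are connected \cite[Thm.~3.14]{St}.

\begin{lem}\label{lem:normal}
Let $\x\in\g(k)^m$ be $G$-cr over $k$ with non-closed orbit, and let $\OO$ be the closed orbit in its closure. There are a Lie polynomial $w$ over $\FF_p$ and a choice of $M$ over $k$ such that:
\begin{itemize}
\item[(i)] the centraliser $L$ of the semisimple part $s$ of $w(\x)$ satisfies $JZ\subseteq L\subseteq M$;
\item[(ii)] the component $u$ of $w(\x)$ in $\gl(V)$ has a single eigenvalue $t$, and $t\notin k$;
\item[(iii)] for $\rho$ adapted to $u$, the limit $c_\rho(\x)$ exists and lies in $\OO\cap(\fa\oplus\fb)^m$, for a suitable choice of $X$.
\end{itemize}
The same $w$ serves for every $\y\in\g(k)^m$ which is $G$-cr over $k$ and has $\OO$ in its orbit closure.
\end{lem}

\begin{proof}
Let $\lambda,n,k',D,k_1$ be as in Proposition~\ref{prop:key}.

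\emph{Step 1: the choice of $w$.} By Proposition~\ref{prop:key}(iii) and Lemma~\ref{lem:fix}, $\OO$ contains a point $\z'+\z''$ with $\z'\in\fa^m$ and $\z''\in\fb^m$. We may take $A$ and $B$ to be defined over $k$. For any $w$, the semisimple part of $w(\z')$ is $A$-conjugate to a scalar $t(w)\in\fz$.

The characteristic polynomial of $\ad(t(w)+w(\z''))$ is that of $\ad w(\x)$, so it has coefficients in $k$. Its roots outside $k$ therefore have multiplicity divisible by $p$. So does every eigenvalue on $\g/\fb$, by \eqref{eq:dec}. The nonzero eigenvalues on $\fb$ are simple, and hence lie in $k$.

Suppose that $t(w)\in k_1$ for all $w$. Consider a tuple in $\fsl_2$ on which all Lie polynomials over $\FF_p$ have eigenvalues in $k_1$. If it lies in a Borel subalgebra, it degenerates to a conjugate of a diagonal $k_1$-point. Otherwise it generates $\fsl_2$. By polarisation, the trace form then takes values in $k_1$ on the $k_1$-algebra it generates. This algebra is thus a $k_1$-form of $\fsl_2$, and is conjugate to the standard one because $k_1$ is separably closed. Applying this to $\z''$, and to $\z'$ if $p=7$, we find a $k_1$-point in $\OO$. This contradicts Proposition~\ref{prop:key}(ii). So we may fix $w$ with $t=t(w)\notin k_1$.

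\emph{Step 2: proof of (i) and (ii).} Put $\z=c_\lambda(\x)$. Then $s\equiv w(\z)_s$ modulo $\g_{\ge n}$. Choose a maximal torus $T$ of $L_\lambda$ with $w(\z)_s\in\Lie(T)$, and let $U_n$ be the normal subgroup of $P_\lambda$ generated by the root groups of weight at least $n$. The semisimple element $s$ of $\Lie(TU_n)$ is tangent to a $U_n$-conjugate of $T$ \cite[11.8]{Bo}. So, conjugating $\lambda$ and $\z$ by $U_n$, we may assume that $\lambda$ fixes $s$. Then $s=w(\z)_s$. The filtration is unchanged, and we still have $\x\equiv\z$ modulo $\g_{\ge n}^m$.

Conjugate $M$ and the data of Step 1 so that $\z=\z'+\z''$ and $w(\z')=t$. The eigenvalues of $s$ on a summand involving $\Lambda^rV$ lie in $rt+k$, so they are nonzero. This gives (i). For a large power $q$ of $p$, the group $L$ is the centraliser of the $k$-point $w(\x)^{[q]}=s^{[q]}$. So $L$ and $M$ are defined over $k$, and (ii) follows.

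\emph{Step 3: the weights of $\lambda$ on $V$.} We have $\lambda\in Y(L)$ and $u-t\in\g_{\ge n}$. As $u$ and $\g_{\ge n}$ are defined over $k'$, it follows that $t\in k'$. Rescale $D$ so that $Dt=1$.

Write $\lambda=\lambda_J+\nu$, with $\lambda_J$ and $\nu$ rational multiples of cocharacters of $J$ and $ZB$. Let $a_1\ge\dots\ge a_p$ be the weights of $\lambda_J$ on $V$. Since $u-t$ is regular nilpotent, $a_i-a_{i+1}\ge n$ for all $i$. On the other hand, $(u-t)^{p-1}$ has weight $a_1-a_p$, while $D^{p-1}((u-t)^{p-1})$ is a nonzero scalar. So $a_1-a_p\le(p-1)n$ by Proposition~\ref{prop:key}(i). Hence $\lambda_J=\frac n2\rho$ with $\rho$ adapted to $u$.

\emph{Step 4: proof of (iii).} We construct a limit $\x_1$ of $\x$ which is fixed by $\nu$, along a $k$-cocharacter of $ZB$ commuting with $\lambda$. If $\nu$ is defined over $k$, apply Lemma~\ref{lem:rat}(i) to the components of $\x\in\fp_\lambda^m$. It shows that their $\nu$-weights are nonnegative, and we take $\x_1=c_\nu(\x)$.

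Otherwise $L=M$ and $\nu=\nu_Z+\nu_B$ with $\nu_B\ne0$. Let $\ell\subseteq U$ be the line of positive weight for $\nu_B$. If $\ell$ is defined over $k$, we return to the previous case by conjugating $\lambda$ by $B\cap R_u(P_\lambda)$. If not, the components of $\x$ in $\fb(k)$ vanish, since they stabilise $\ell$. For the summands of $\g$ involving $U$, we have $r(p-r)\le2(p-2)$. So by Lemma~\ref{lem:rat}(ii), the nonzero components of $\x$ in these summands have positive $\nu_Z$-weight. The other components have nonnegative $\nu_Z$-weight by Lemma~\ref{lem:rat}(i). We take $\x_1=c_{\nu_Z}(\x)$.

Now $c_\rho(\x_1)=c_\lambda(\x_1)$ is a limit of $c_\lambda(\x)$, so it lies in $\OO$. By Theorem~\ref{thm:known}(i), $\x_1=h\cdot\x$ with $h\in G(k)$. Evaluating $w$, we see that $h$ fixes $s$ and $u$, so it permutes the adapted cocharacters. Hence $c_\rho(\x)$ exists and lies in $\OO$. An element taking $\z$ to $c_\rho(\x)$ fixes $s$, so it lies in $M$. This proves (iii).

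\emph{Step 5.} By (iii), $\OO$ has a $k(t)$-point. It has no $k$-point, so the orbit of $\y$ is not closed. By Proposition~\ref{prop:key}(ii), $t$ does not lie in the field $k_1$ attached to $\y$. Steps 2--4 therefore apply to $\y$.
\end{proof}

\begin{prop}\label{prop:exc}
Let $k$ be arbitrary and let $(G,p)$ be special. Let $\x,\y\in\g(k)^m$ be $G$-cr over $k$, with $G(K)$-conjugate $K$-semisimplifications. Then $\x$ and $\y$ are $G(k)$-conjugate.
\end{prop}

\begin{proof}
If both orbits are closed, use Proposition~\ref{prop:closed}. Otherwise apply Lemma~\ref{lem:normal} over $k_s$, with one $w$ for both tuples. We obtain $s_x,u_x,\rho_x$ and $s_y,u_y,\rho_y$. The groups $L,M,J,Z,B$ attached to $\x$ are determined by $s_x^{[q]}=w(\x)^{[q]}$, so they are defined over $k$. The Borel subgroup of $J$ determined by $u_x$ is defined over $K$. So we may choose $\rho_x$ over $K$, as a sum of positive coroots. The same applies to $\y$.

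Then $\z_x=c_{\rho_x}(\x)$ and $\z_y=c_{\rho_y}(\y)$ are $K$-semisimplifications, so they are $G(K)$-conjugate. Hence so are the semisimple $k$-points $s_x^{[q]}$ and $s_y^{[q]}$. By Proposition~\ref{prop:closed}, we may conjugate $\y$ by $G(k)$ and assume that $s_x=s_y$. Now
$$E=\{g\in G\mid g\cdot\x=\y\}\quad\text{and}\quad E'=\{g\in G\mid g\cdot\z_x=\z_y\}$$
lie in $L$. We claim that they have the same image in $L/J$.

An element of $E$ takes $\rho_x$ to a cocharacter adapted to $u_y$, so $E\subseteq JE'$. For the converse we may assume that $k=k_s$. Conjugating $\y$ by $\GL(V)(k)$, we may also assume that $u_x=u_y=u$, and take $\rho_x=\rho_y=\rho$ over $k(t)$. By Lemma~\ref{lem:rat}(iii), $\x=\x'+\x''$ with $\x'\in(k[u]\oplus Q_3\oplus Q_4)^m$ and $\x''\in\fb^m$, and likewise for $\y$. Lift an element of $E'$ to $(g,b)\in\GL(V)\times B$. Then $b\cdot\x''=\y''$ and $g\cdot c_\rho(\x')=c_\rho(\y')$.

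\emph{Case 1: $\x'\in k[u]^m$.} Then $c_\rho(\x')$ consists of scalars, so $\x'=\y'$ by injectivity of $c_\rho$. If $a$ is a scalar in $gJ$, then $(a,b)$ takes $\x$ to $\y$.

\emph{Case 2: $\x'$ has a nonzero component in some $Q_r$.} Then $g$ stabilises the line spanned by $c_\rho(Q_r)$. This line is $\ell_r$, for the group $X$ of Lemma~\ref{lem:normal}(iii). So $g\in aX$ for a scalar $a$, and $a\cdot c_\rho(\x')=c_\rho(\y')$. The scalar $a$ acts on $\ell_r$ as $a^e$, where $e\equiv r \pmod p$. Thus $a^e\in k(t)$, and so $a\in k(t)$. Write $a=f(t)$ with $f$ a polynomial over $k$. The element $f(u)\in\GL(V)(k)$ lies in $aJ$ and has limit $a$ along $\rho$. By injectivity of $c_\rho$, we get $f(u)\cdot\x'=\y'$. So $(f(u),b)$ takes $\x$ to $\y$, and the claim is proved.

We return to the original field $k$. By the claim, $E$ is nonempty, so it is a torsor under $C_G(\x)$. Its image $\ovl E$ in $L/J$ has a $K$-point, and is a torsor under the image $\ovl C$ of $C_G(\x)$. By the claim for $\y=\x$, the group $\ovl C$ is a quotient of $C_G(\z_x)$, so it is reductive. It has rank at most $2$, and finite subgroups of $\GL_2(\ZZ)$ have order prime to $p$. So Lemma~\ref{lem:tors}, with $R=\ovl C{}^0$, gives a $k$-point of $\ovl E$.

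The fibre of $E$ over this point is an fppf torsor under the group scheme $C_1=C_G(\x)\cap J$. Over $k_s$, the centraliser of $u_x$ in $\GL(V)$ is $R_{k_s(t)/k_s}(\mathbb G_m)$, and the determinant on it is the $p$th power map. So $C_1$ is commutative and killed by $p$. In Case 2 this centraliser acts on $Q_r\cong k_s(t)$ through the $e$th power map. Hence $C_1$ is trivial, and $E(k)\ne\emptyset$.

In Case 1 we have $C_1\subseteq C_2\subseteq C_G(\x)$, where $C_2=C_{JZ}(u_x)$ is commutative. After a separable extension $l/k$ of degree dividing $4$, the group $J$ is an inner form and $Z$ is split. Then $C_2$ becomes the quotient of $R_{l[u_x]/l}(\mathbb G_m)$ by a finite group of order prime to $p$. By Hilbert 90 and corestriction, $H^1(k,C_2)$ has no $p$-torsion. So the class of the fibre dies in $H^1(k,C_2)$, and again $E(k)\ne\emptyset$.
\end{proof}

\section{$k$-semisimplification}

We can now prove our main result.

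\begin{thm}\label{thm:main}
Let $k$ be any field of characteristic $p>0$, with perfect closure $K$. Suppose that $p$ is admissible for $G$ and that $G$ is not wild. Let $\x,\y\in\g(k)^m$.
\begin{itemize}
\item[(a)] The $k$-semisimplifications of $\x$ and $\y$ are $\Gad(k)$-conjugate if and only if their $K$-semisimplifications are $\Gad(K)$-conjugate.
\item[(b)] Suppose that $G(k)\to\Gad(k)$ is onto, or that $p\nmid|W|$. Then the $k$-semisimplifications are $G(k)$-conjugate if and only if the $K$-semisimplifications are $G(K)$-conjugate.
\end{itemize}
\end{thm}

\begin{proof}
The forward implications follow from Theorem~\ref{thm:known}(ii) over $K$. By the same result, for the converses we may assume that $\x$ and $\y$ are $G$-cr over $k$.

(a) Write $\widetilde G$ as a product of Weil restrictions of absolutely simple groups. Enlarge each factor of type $A$ to the corresponding general linear or unitary group, and call the result $\widehat G$. Then $\widehat\g\to\Lie(\Gad)$ is onto, and $\widetilde\g\to\g$ is injective by admissibility. So there is a $k$-linear map $\phi\colon\g\to\widehat\g$ which is the identity on $\widetilde\g$ and commutes with the maps to $\Lie(\Gad)$.

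The commutator maps of $G$ and $\widehat G$ factor through one morphism $\Gad\times\Gad\to\widetilde G$. Hence, for $g\in\Gad$ and $\xi$ in $\g$ or $\widehat\g$, the element $g\cdot\xi-\xi$ lies in $\widetilde\g$ and depends only on $g$ and the image of $\xi$ in $\Lie(\Gad)$. So $\phi$ is $\Gad$-equivariant. It yields an embedding of $\Gad$-modules $\g\to\widehat\g\oplus\g/\widetilde\g$, where the second summand is trivial.

By Theorem~\ref{thm:known}(i), complete reducibility is unaffected by such an embedding. So we may replace $G$ by $\widehat G$. We may then treat the factors separately. For a finite separable extension $k_i/k$, the field $K\otimes k_i$ is the perfect closure of $k_i$, so we may also remove the Weil restrictions.

Thus $\Gad$ is absolutely simple. If it is classical and not trialitarian, we apply Proposition~\ref{prop:class}. If $(G,p)$ is special, we apply Proposition~\ref{prop:exc} to $\Gad$. In all the remaining cases $p\nmid|W|$. Then both orbits are closed, by Proposition~\ref{prop:key}(iii) over $k_s$, and we apply Proposition~\ref{prop:closed} to $\Gad$.

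(b) The first case follows from (a). Suppose that $p\nmid|W|$, and put $G'=[G,G]$ and $Z=Z(G)^0$. Then $\g=\Lie(Z)\oplus\Lie(G')$. Both orbits are closed, by Proposition~\ref{prop:key}(iii) applied to the simple factors over $k_s$. So $g\cdot\x=\y$ for some $g\in G(K)$.

Let $\ovl g$ be the image of $g$ in the torus $G/G'$. For some power $q$ of $p$, the element $\ovl g^{\,q}$ is a $k$-point. The isogeny $Z\to G/G'$ has degree $d$ prime to $p$, and $\ovl g^{\,d}$ lies in the image of $Z(K)$. Multiplying $g$ by an element of $Z(K)$, we may therefore assume that $\ovl g$ is a $k$-point. The elements of $gG'$ taking $\x$ to $\y$ now form a $C_{G'}(\x)$-torsor over $k$ with a $K$-point. It has a $k$-point by Proposition~\ref{prop:closed}.
\end{proof}

\begin{cor}\label{cor:BN}
Suppose that $p$ is admissible for $G$ and that $Z(G)$ is smooth. Let $\x,\y\in\g(k)^m$ satisfy $f(\x)=f(\y)$ for all $f\in k[\g^m]^G$. Then the $k$-semisimplifications of $\x$ and $\y$ are $G(k_s)$-conjugate. Hence so are those of the subalgebras that $\x$ and $\y$ generate.
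\end{cor}

\begin{proof}
By Theorem~\ref{thm:known}(iii) we may assume that $k=k_s$. Then $G$ is split, $K=\ovl k$, and $G(k)\to\Gad(k)$ is onto. Invariants separate closed orbits, so Theorem~\ref{thm:main}(b) applies.
\end{proof}

In the situation of the corollary, suppose $\x$ is $G$-cr over $k$. It follows that the $G(k)$-classes of $k$-semisimplifications with the same invariants as $\x$ correspond bijectively to the elements of the kernel of $H^1(k,C_G(\x))\to H^1(k,G)$.

\section{The remaining characteristics}

\begin{thm}\label{thm:sharp}
Let $G$ be split over an imperfect field $k$.
\begin{itemize}
\item[(a)] The conclusion of Theorem~\ref{thm:main}(a) holds for all $m$ if and only if $p$ is admissible for $G$.
\item[(b)] If $k=k_s$, the conclusion of Corollary~\ref{cor:BN} for tuples holds for all $m$ if and only if $p$ is admissible for $G$ and $Z(G)$ is smooth.
\end{itemize}
\end{thm}

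\begin{proof}
It remains to give counterexamples. Fix $t\in K\setminus k$ with $t^p\in k$, and a split maximal torus $T$ of $\Gad$. The first three examples serve for both parts.

\emph{Bad primes.} Here $p$ is the coefficient of some simple root in a highest root. Let $\omega\in Y(T)$ be the corresponding fundamental coweight, and let $\Psi$ consist of the roots $\alpha$ with $p\mid\langle\alpha,\omega\rangle$. Then $\ZZ\Phi/\ZZ\Psi$ has order $p$. The maximal rank subgroup $H$ with root system $\Psi$ lies in no proper parabolic subgroup. So $\Lie(H)$ is $G$-cr over $k$ and over $\ovl k$ \cite[Thm.~3.17]{BBMRV}. Let $\x$ be a $k$-basis of $\Lie(H)$. Then $\y=\omega(t)\cdot\x$ is another one.

The reduced stabiliser $C$ of $\x$ in $\Gad$ is reductive, is normalised by $T$, and has no nontrivial point in $T$. So $C^0=1$. Then $T$ centralises $C$, whence $C=1$. As $\omega(t)\notin\Gad(k)$, the tuples $\x$ and $\y$ are not $\Gad(k)$-conjugate.

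\emph{Inseparable coverings.} Let $p$ be good, and let $(c_i)\ne0$ be a $k$-point of the kernel of $\widetilde\g\to\g$. The $c_i$ are scalars in the factors $\fsl_{n_i}$ with $p\mid n_i$. Choose $u_i\in\fsl_{n_i}(k)$ with $u_i^p=t^p$, and let $x\in\g(k)$ be the image of $(c_iu_i)$. Then $x$ is nilpotent, so its $K$-semisimplification is $0$. If its $k$-semisimplification were $0$, then $(c_iu_i)$ would have a central $k$-point as a limit. This would force $c_it\in k$ for all $i$, which is false.

\emph{Type $E_7$ with $p=5$.} We may assume that $G$ is adjoint and simple. Let $M$ be a Levi $k$-subgroup of type $A_4A_2$. As in \S\ref{ss:levi}, $\Lie(M)=\gl(V)\oplus\fsl(U)$, now with $\dim V=5$ and $\dim U=3$. The centre of $M$ gives a grading $\g=\bigoplus_{|i|\le3}\g(i)$, with $\g(1)=\Lambda^2V\otimes U$ and $\g(-1)$ its dual. The scalar $t\in\gl(V)$ acts on $\g(i)$ as $2it$, so its centraliser is $M$.

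Map $\SL_2$ to $M$ by taking $V$ to be the simple module of polynomials of degree at most $4$ in a variable $Y$, and $U$ to be the adjoint module. The inclusion $\fsl_2\subseteq\mathfrak{so}(V)\cong\Lambda^2V$ gives $\SL_2$-fixed $k$-points $e\in\g(1)$ and $f\in\g(-1)$. Both are tensors of rank $3$.

For $\beta\in k(t)\setminus k$, evaluation at $\beta$ identifies $V(k)$ with $k(t)$. Let $u_\beta\in\gl(V)(k)$ be multiplication by $t$, and put $\x_\beta=(e,f,u_\beta)$. Over $K$ we have $V=K[Y]/(Y-\beta)^5$, and $u_\beta-t$ raises the order of vanishing at $\beta$. The resulting flag is the only $u_\beta$-stable one, and it is stabilised by the Borel subgroup of $\SL_2$ fixing $\beta\in\mathbb P^1$. So a $K$-cocharacter of $\SL_2$ takes $\x_\beta$ to the limit $(e,f,t)$. Hence all the $\x_\beta$ have a common $K$-semisimplification.

Each $\x_\beta$ is $G$-cr over $k$. Indeed, let $P$ be a parabolic $k$-subgroup whose Lie algebra $\fp$ contains its entries. Then $\fp$ contains the semisimple part $t$ of $u_\beta$, so $P$ contains a maximal torus of $M$. Since $u_\beta$ is irreducible over $k$, the group $P$ contains $\SL(V)$. As $e$ and $f$ have rank $3$, they generate $\g(1)$ and $\g(-1)$ as $\SL(V)$-modules. So $P=G$.

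Suppose that $g\in G(k)$ takes $\x_t$ to $\x_{t^2}$. Then $g$ fixes the scalar $t$, so $g\in M$. Its image in $\PGL(V)$ stabilises the $3$-dimensional subspace of $\Lambda^2V$ given by $e$. The irreducible connected subgroups of $\SL_5$ have type $A_1$, $B_2$ or $A_4$ \cite{Lu}, and the last two are irreducible on $\Lambda^2V$. So the stabiliser of this subspace has identity component $\PGL_2$, which is self-normalising. Thus $g$ induces an element of $\PGL_2(k)$. Comparing flags, we see that it sends $t$ to $t^2$ in $\mathbb P^1$. This is impossible, because $1,t,t^2,t^3$ are linearly independent over $k$.

\emph{Non-smooth centre.} Let $k=k_s$. If $Z(G)$ is not smooth, the cokernel of the map on cocharacter lattices induced by $G\to\Gad$ has $p$-torsion. Since $k\ne k^p$, some $g\in T(k)$ does not lift to $G(k)$. If $\x$ is a $k$-basis of $\g$, then $\x$ and $g\cdot\x$ are $G$-cr over $k$ and have the same invariants, but they are not $G(k)$-conjugate.
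\end{proof}

We finish with two examples concerning the other hypotheses of Theorem~\ref{thm:main}.

\begin{ex}\label{ex:spin}
One cannot always replace $\Gad$ by $G$, even for split $G$ in very good characteristic. Let $p$ be odd, let $t$ be as above, and suppose $k$ contains a nonsquare. Regard $V=k(t)^3$ as a quadratic space over $k$, by transfer of the split form. Let $G={\rm Spin}(V)$, and let $\x$ be a $k$-basis of $\mathfrak{so}_3(k(t))$. Then $V_\x$ is simple with endomorphism field $k(t)$. So $\x$ is $G$-cr over $k$ and has trivial stabiliser in $\SO(V)(k)$.

Its $K$-semisimplification is a sum of $p$ copies of a $3$-dimensional module. This is centralised by an isotropic group $\SO_p$, on which the spinor norm of $V_K$ is onto. Let $g\in\SO(V)(k)$ have nontrivial spinor norm. Then $\x$ and $g\cdot\x$ are not $G(k)$-conjugate, but their $K$-semisimplifications are $G(K)$-conjugate.
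\end{ex}

\begin{ex}\label{ex:wild}
Theorem~\ref{thm:main} can fail for wild groups. Let $k$ be a local field, and let $G$ be adjoint and unramified, of type ${}^2\!A_2$ with $p=2$ or of type ${}^3\!D_4$ with $p=3$. Then $H^1(k,G)=1$, and $G$ has an anisotropic maximal torus $T$ split by the unramified extension of degree $p$. By Tate--Nakayama duality, $H^1(k,T)\ne0$. But $H^1(K,T)=0$, since it is killed by $p$ and $T(\ovl k)$ is uniquely $p$-divisible. Twisting a regular element $x\in\Lie(T)(k)$ by a nonzero class gives a semisimple $k$-point which is $G(K)$-conjugate, but not $G(k)$-conjugate, to $x$.
\end{ex}

\end{document}
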